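\documentclass[10pt,a4paper]{scrartcl}

\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Rh}{\widehat{\mathbb{R}}}
\newcommand{\Cp}{\mathbb{C}^{+}}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}

\numberwithin{equation}{section}

\title{The full parameter range of Jacobi polynomial moments}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Gawronski, Neuschel and Stivigny showed that certain Jacobi polynomials with varying parameters, depending on integers $0\le s<r$ and on $a>0$, form moment sequences. We determine all real $r,s,a$ for which this holds. The answer includes a region with $s>r$, on whose boundary the density vanishes like a cube root. We solve the same problem for a four-parameter family that also contains the Raney numbers. Both results come from a necessary and sufficient condition for a product of real powers of real linear factors to be an $S$-transform. As applications, we decide which of the measures are freely infinitely divisible, and we show that $k$ Ginibre factors can be split off asymptotically from a product of $s$ truncated unitary matrices if and only if $s\ge(1+\sqrt{2k})^2$.
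\end{abstract}

\noindent\textbf{Keywords:} Moment problem; Jacobi polynomials; Raney distributions; $S$-transform; Free infinite divisibility; Products of random matrices

\vspace*{0.3cm}
\noindent\textbf{Mathematics Subject Classification:} 30E05; 44A60, 46L54, 15B52

\section{Introduction}

The limiting distribution of the squared singular values of a product of large random matrices is often most easily described by its moments. For a product of $r$ Ginibre matrices one obtains the Fuss-Catalan distribution $FC_r$ (see, e.g., \cite{PZ}). Its moments are the case $(\alpha,\beta)=(r+1,1)$ of the Raney numbers
\begin{equation*}
R_{\alpha,\beta}(n)=\frac{\beta}{n\alpha+\beta}\binom{n\alpha+\beta}{n}.
\end{equation*}
Such formulas make sense for all real values of the parameters, and one wants to know when they give a \emph{moment sequence}, by which we mean the sequence of moments of a positive measure on $\R$. M{\l}otkowski \cite{Ml} and M{\l}otkowski and Penson \cite{MP} settled this for the Raney numbers, and Liu and Pego \cite{LP} treated the case $\alpha>0$ by means of Pick functions. Arizmendi and Hasebe \cite{AH} settled it for the Fuss-Narayana polynomials and the free Bessel laws.

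Products that also contain truncated unitary matrices lead outside the Raney class. To describe them, Gawronski, Neuschel and Stivigny \cite{GNS} introduced the numbers $J_{r,s,a}(0)=a$ and
\begin{equation}\label{eq:J}
J_{r,s,a}(n)=\frac an\left(\frac{a^r}{(1+a)^s}\right)^nP_{n-1}^{(rn+1,\,(s-r-1)n-1)}\left(\frac{1-a}{1+a}\right),\qquad n\ge1,
\end{equation}
where $P_n^{(\alpha,\beta)}$ is the Jacobi polynomial \cite{Sz}. Their main theorem says that this is a moment sequence if $a>0$ and $r,s$ are integers with $0\le s<r$. For $a=1$ the measure belongs to a product of $r-s$ Ginibre matrices and $s$ truncated unitary matrices. They asked about the case $r=s$. For $a=1$ and integers $r=s$ the density was later found by Forrester and Wang \cite{FW}, and Neuschel \cite{Ne} obtained the densities for $a=1$ and all integers $0\le s\le r$. Moreover, for real $r\ge0$ and $s\le r$ the existence of a measure can be read off from the description of the $\boxtimes$-infinitely divisible laws by Bercovici and Voiculescu \cite{BV}.

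The goal of this paper is to find the exact range of the parameters. In Section \ref{sec:moments} we prove the following theorem.

\begin{theorem}\label{thm:intro}
Let $a>0$ and $r,s\in\R$. The numbers $J_{r,s,a}(n)$ form a moment sequence if and only if either
\begin{equation}\label{eq:region1}
s\le r\quad\text{and}\quad r\ge0,
\end{equation}
or
\begin{equation}\label{eq:region2}
s>r\quad\text{and}\quad r+1\ge\left(\sqrt{a+1}+\sqrt{a(s-r)}\right)^2.
\end{equation}
The corresponding measure $J_{r,s,a}$ is unique and has compact support in $[0,\infty)$.
\end{theorem}

To our knowledge, the region \eqref{eq:region2} is new, and so is the necessity of the conditions outside the families treated in \cite{MP,AH}. The measures in \eqref{eq:region2} correspond formally to a negative number of Ginibre factors, and none of them is $\boxtimes$-infinitely divisible. The support, the atoms and the behaviour at the right edge are given in Proposition \ref{prop:measure}.

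Theorem \ref{thm:intro} is a special case of Theorem \ref{thm:main}, in which $a$ may be negative and a fourth real parameter plays the role of $\beta$ in the Raney numbers. That theorem contains the classifications of \cite{MP} and \cite{AH}. For real exponents the generating function is in general not algebraic, so we replace the Riemann surface used in \cite{GNS} by a level set of a bounded harmonic function. This works for any number of factors, and Theorem \ref{thm:criterion} characterizes the functions $\prod_i(1+c_iu)^{\sigma_i}$, with real $c_i$ and $\sigma_i$, that are $S$-transforms. Rational functions of this form arise from the zeros of hypergeometric polynomials \cite{MMP}. Inverting an explicit function on a domain cut out by a level curve is a familiar device for free convolution semigroups, see Biane \cite{Bi} and Belinschi and Bercovici \cite{BB}. What makes it yield necessary conditions here is Lemma \ref{lem:rigid}.

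In Section \ref{sec:rmt} we determine when $a^{-1}J_{r,s,a}$ is infinitely divisible for the two free convolutions, and we interpret the region \eqref{eq:region2} in terms of random matrices.

\section{Jacobi polynomial moments with real parameters}\label{sec:moments}

Throughout, $\Cp$ is the open upper half-plane, $\Rh=\R\cup\{\infty\}$, closures are taken in the Riemann sphere, and logarithms, arguments and powers are principal.

Let $r,s,t\in\R$ and $a\in\R\setminus\{0,-1\}$, and put $c=a/(1+a)$. We define $m_0=1$ and
\begin{equation}\label{eq:m}
m_n=m_n(r,s,a,t):=\frac tn\,P_{n-1}^{(rn+t,\,(s-r-1)n-t)}\left(\frac{1-a}{1+a}\right),\qquad n\ge1.
\end{equation}
For $a>0$ we have
\begin{equation}\label{eq:scale}
J_{r,s,a}(n)=a\gamma^n\,m_n(r,s,a,1),\qquad\gamma:=\frac{a^r}{(1+a)^s}.
\end{equation}
We first compute the generating function by Lagrange inversion, as is done in \cite{GNS} for $t=1$.

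\begin{lemma}\label{lem:gf}
Let $\psi$ be the inverse near the origin of $\chi(u)=u(1+cu)^s(1+u)^{-r-1}$. Then $(1+\psi(z))^t=\sum_{n\ge0}m_nz^n$ for small $|z|$.
\end{lemma}

\begin{proof}
By the Lagrange-B\"urmann formula, the coefficient of $z^n$, $n\ge1$, equals
\begin{equation*}
\frac tn\,[u^{n-1}]\,\frac{(1+u)^{(r+1)n+t-1}}{(1+cu)^{sn}}
=\frac tn\sum_{j=0}^{n-1}\binom{(r+1)n+t-1}{n-1-j}\binom{-sn}{j}c^j.
\end{equation*}
This is \eqref{eq:m}, because by \cite[(4.21.2)]{Sz}
\begin{equation*}
P_N^{(\alpha,\beta)}(1-2c)=\sum_{j=0}^N\binom{N+\alpha}{N-j}\binom{-N-\alpha-\beta-1}{j}c^j.\qedhere
\end{equation*}
\end{proof}

For $s=0$ we get the Raney numbers $R_{r+1,t}(n)$, which do not depend on $a$. We therefore agree that $a>0$ whenever $s=0$. For $t=0$ we get the moments of $\delta_0$. The identity $P_N^{(\alpha,\beta)}(-x)=(-1)^NP_N^{(\beta,\alpha)}(x)$ gives
\begin{equation}\label{eq:sym}
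m_n(r,s,a,t)=(-1)^n\,m_n(s-r-1,s,1/a,-t),
\end{equation}
so a reflection of the measure reduces the case $t<0$ to the case $t>0$.

To state the main result, we put
\begin{equation}\label{eq:triple}
(b,\lambda,\kappa):=\begin{cases}
(a,\ r,\ s-r)&\text{if }a>0,\\
(-a/(1+a),\ r,\ -s)&\text{if }-1<a<0,\\
(-1-a,\ -s-1,\ s-r)&\text{if }a<-1.
\end{cases}
\end{equation}
Note that $b>0$. We call $(r,s,a)$ \emph{admissible} if
\begin{equation}\label{eq:adm}
\kappa\le0\le\lambda,\qquad\text{or}\qquad\kappa>0\ \text{ and }\ \lambda+1\ge\left(\sqrt{b+1}+\sqrt{b\kappa}\right)^2.
\end{equation}

\begin{theorem}\label{thm:main}
For $0<t\le1$, the numbers \eqref{eq:m} form a moment sequence if and only if $(r,s,a)$ is admissible. For $t>1$, put $\varphi=\pi/t$ and
\begin{equation*}
q(\varrho)=a(s-a)\varrho^2-2a(s+1)\varrho\cos\varphi+as-1.
\end{equation*}
Then they form a moment sequence if and only if $(r,s,a)$ is admissible and the following two conditions hold.
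\begin{enumerate}
\item[\textup{(T1)}] If $a>-1$, then $t\le r+1$.
\item[\textup{(T2)}] If $\kappa\le0$ or $as>1$, and if $q$ has a root $\varrho_0>0$ with $q'(\varrho_0)<0$, then $v_0=\varrho_0e^{i\varphi}$ satisfies
\[\arg(v_0-1)+s\arg(1-c+cv_0)\le(r+1)\varphi.\]
\end{enumerate}
In both cases the measure is unique and has compact support in $[0,\infty)$.
\end{theorem}

By \eqref{eq:scale}, Theorem \ref{thm:intro} is the case $a>0$, $t=1$. We deduce Theorem \ref{thm:main} from a criterion for the more general functions
\begin{equation}\label{eq:general}
\chi(u)=\frac{u}{1+u}\prod_{i=1}^N(1+c_iu)^{\sigma_i},\qquad c_i,\sigma_i\in\R.
\end{equation}
Again $\psi$ denotes the inverse of $\chi$ near the origin. On $\Cp$ we define
\begin{equation*}
L(u)=\log u-\log(1+u)+\sum_{i=1}^N\sigma_i\log(1+c_iu),\qquad\Theta=\im L.
\end{equation*}
The function $\Theta$ is bounded and harmonic. The maximum principle for it therefore remains valid when finitely many boundary points are disregarded, and we always use it in this form.

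The rational differential $dL$ has only simple poles, all on $\Rh$. We list them as $u_0=0,u_1,\dots,u_d$, in the order in which they are met when one moves from $0$ to the right, through $\infty$, and back to $u_{d+1}:=0$. The residues $\varepsilon_0=1,\varepsilon_1,\dots,\varepsilon_d$ are nonzero real numbers with sum zero, so $d\ge1$. Let $I_j\subset\Rh$ be the open arc from $u_j$ to $u_{j+1}$. The function $L$ continues analytically across $I_j$, and
\begin{equation*}
\Theta=\pi h_j\quad\text{on }I_j,\qquad h_j:=-(\varepsilon_1+\dots+\varepsilon_j).
\end{equation*}
We call $h_j$ the \emph{height} of $I_j$. Thus $h_0=0$ and $h_d=1$. We will use two local facts.
\begin{enumerate}
\item[(L1)] Near $u_j$ we have $L=\varepsilon_j\log\zeta+i\pi h_j$ in a local coordinate $\zeta$ that vanishes at $u_j$ and preserves the upper half-plane. Hence $|\re L|\to\infty$ at $u_j$, and at the points of $\Cp$ near $u_j$ the value of $\Theta/\pi$ lies strictly between the heights of the two adjacent arcs.
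\item[(L2)] If $dL$ vanishes at a point of $I_j$, then $\Theta-\pi h_j$ takes both signs in $\Cp$ arbitrarily close to that point.
\end{enumerate}
Finally, let $D$ be the connected component of $\{u\in\Cp:\Theta(u)>0\}$ that contains the points just above $I_d$.

\begin{theorem}\label{thm:criterion}
Let $\chi$ be given by \eqref{eq:general} and let $t>0$. The Taylor coefficients of $(1+\psi)^t$ form a moment sequence if and only if
\begin{enumerate}[\upshape(i)]
\item $-1\le u_d<0$;
\item $\overline D$ meets no arc of positive height other than $I_d$;
\item $t\arg(1+u)\le\pi$ for all $u\in D$.
\end{enumerate}
In this case the measure is unique, has compact support in $[0,\infty)$, and has mass $(1+u_d)^t$ at the origin. Moreover, $\psi$ continues to a conformal map of $\Cp$ onto $D$ with $L(\psi(z))=\log z$, we have $\psi(z)\to u_d$ as $z\to\infty$, and every point of $\overline D\cap\Rh$ outside $\overline{I_d}$ lies on an arc of height $0$.
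\end{theorem}

Condition (iii) is automatic for $t\le1$. In the Hausdorff moment problem, a bound of this kind on the powers of a generating function appears in \cite[Section 3]{LP}. When the heights $h_1,\dots,h_{d-1}$ change sign at most once, condition (ii) can be checked on the real line.

\begin{lemma}\label{lem:heights}
\leavevmode
\begin{enumerate}[\upshape(a)]
\item If $h_j\le0$ for all $j<d$, then \textup{(ii)} holds and $D=\{u\in\Cp:\Theta(u)>0\}$.
\item If $h_{d-1}>0$, then \textup{(ii)} fails.
\item Suppose that for some $1\le l<d$ we have $h_1>0$, $h_2,\dots,h_l\ge0$ and $h_{l+1},\dots,h_{d-1}\le0$. Then \textup{(ii)} holds if and only if $dL$ has a zero on $I_0$.
\end{enumerate}
\end{lemma}

Theorem \ref{thm:criterion} and Lemma \ref{lem:heights} are proved at the end of this section.

\begin{proof}[Proof of Theorem \ref{thm:main}]
We apply Theorem \ref{thm:criterion} to the function $\chi$ of Lemma \ref{lem:gf}.

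\emph{Step 1: conditions \textup{(i)} and \textup{(ii)} together are equivalent to admissibility.} In the variable $w=a(1+u)$ we have
\begin{equation}\label{eq:dLw}
dL=\left(\frac1{w-a}+\frac s{w+1}-\frac{r+1}w\right)dw.
\end{equation}
In the three cases of \eqref{eq:triple} we put $W=w$, $W=-w/(1+w)$ and $W=-1-w$, respectively. Each time $u\mapsto W$ is an automorphism of $\Cp$ sending $0$ to $b$. A comparison of residues gives
\begin{equation*}
dL=\left(\frac1{W-b}+\frac{\lambda+\kappa}{W+1}-\frac{\lambda+1}W\right)dW.
\end{equation*}
On the $W$-intervals $(b,\infty)$, $(-\infty,-1)$, $(-1,0)$, $(0,b)$, the function $\Theta/\pi$ thus takes the values
\begin{equation}\label{eq:heights}
0,\qquad\kappa,\qquad-\lambda,\qquad1.
\end{equation}

If $\lambda=-1$, then $a>-1$ by our convention for $s=0$. The interval $-1\le u<0$ then corresponds to $0\le W<b$ and contains no pole, so (i) fails. If $\lambda\ne-1$, then $u_d$ is the point $W=0$. This means that $u_d=-1$ for $a>-1$, and $u_d=-1-1/a\in(-1,0)$ for $a<-1$. Hence (i) holds, and $h_{d-1}=-\lambda$. By Lemma \ref{lem:heights}, condition (ii) fails if $\lambda<0$ and holds if $\kappa\le0\le\lambda$.

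There remains the case $\kappa>0$, $\lambda\ge0$. Here $d=3$, and by Lemma \ref{lem:heights}(c) condition (ii) holds if and only if $dL$ vanishes for some $W>b$. With $y=W-b$ we find
\begin{equation*}
W(W+1)\frac{dL}{dW}=\kappa y+\frac{b(b+1)}y+b\kappa+b-\lambda.
\end{equation*}
The right-hand side tends to $+\infty$ at both ends of $(0,\infty)$, and its minimum is
\[\left(\sqrt{b+1}+\sqrt{b\kappa}\right)^2-(\lambda+1).\]
This gives \eqref{eq:adm} and proves the theorem for $t\le1$. We also see that for an admissible triple with $\kappa>0$ both zeros of $dL$, counted with multiplicity, lie on $I_0$.

\emph{Step 2: reduction of \textup{(iii)} to a single point.} Let $(r,s,a)$ be admissible and $t>1$. The conclusions of Theorem \ref{thm:criterion} about $D$ are available from the case $t=1$. In the rest of the proof we use the coordinate $v=1+u=\varrho e^{i\theta}$. The domain $D$ contains points with arbitrarily small $\theta$, so (iii) holds if and only if $D$ misses the ray $\ell=\{\theta=\varphi\}$. Put
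\begin{equation*}
g(v)=v\frac{dL}{dv}=\frac v{v-1}+\frac{asv}{1+av}-(r+1),\qquad E(v)=as|v-1|^2-|1+av|^2.
\end{equation*}
Then
\begin{equation}\label{eq:polar}
\frac{\partial\Theta}{\partial\theta}=\re g,\qquad
\varrho\frac{\partial\Theta}{\partial\varrho}=\im g=\frac{E(v)\,\im v}{|v-1|^2|1+av|^2},\qquad
E(\varrho e^{i\varphi})=q(\varrho).
\end{equation}

If $a>-1$, then $\Theta=\pi-(r+1)\theta+o(1)$ as $v\to0$. So if (T1) fails, the points near $0$ with $0<\theta\le\varphi$ belong to $D$, and (iii) fails. Assume now that (T1) holds. Then $\Theta$ tends to $0$ at both ends of any component of $D\cap\ell$. This is clear at an end in $\Cp$. At the end $v=0$ with $a>-1$ it follows from (T1), and at any other end in $\Rh$ it follows from the last statement of Theorem \ref{thm:criterion}. Hence $\Theta$ has an interior maximum on the component. There $q$ changes sign from positive to negative, so the maximum is at $v_0$. Thus (iii) fails if and only if $v_0$ exists and belongs to $D$.

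The inequality in (T2) says that $\Theta\le0$ at $v_0$. For $\kappa\le0$ the proof is therefore completed by Lemma \ref{lem:heights}(a).

\emph{Step 3: the case $\kappa>0$.} Suppose that $v_0$ exists and that $\Theta>0$ at $v_0$. We have to show that $v_0\in D$ if and only if $as>1$. The point $v_0$ lies on $\Gamma=\{v\in\Cp:E(v)=0\}$. So $as>0$, and $\Gamma$ is a semicircle or a half-line orthogonal to $\R$. Note that
\begin{equation}\label{eq:E}
E(0)=as-1,\qquad E(1)<0<E(-1/a).
\end{equation}
The arc $I_d$ is $(0,1)$ if $a>-1$ and $(-1/a,1)$ if $a<-1$. It is the only arc of positive height on the positive $v$-axis, unless $-1<a<0$. In that case $I_1=(-1/a,\infty)$ is a second one, and by \eqref{eq:E} one end of $\Gamma$ lies on $I_0=(1,-1/a)$.

If $as>1$, then \eqref{eq:E} shows that $\Gamma$ has an end on $I:=I_d$. Let $as\le1$. Then $a>-1$, since admissibility with $a<-1$ forces $s\le-1$. As $q(0)\le0$, the existence of $\varrho_0$ implies $a(s-a)<0$. This excludes $a>0$, for which \eqref{eq:adm} gives $s>r>a$. So $-1<a<0$ and $E(v)<0$ for large $v$, and $\Gamma$ has an end on $I:=I_1$.

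In both cases $g<0$ on $I$. Indeed, $g$ has no zero there, and it tends to $-\infty$ as $v\uparrow1$ on $I_d$, and as $v\downarrow-1/a$ on $I_1$, where $s=-\kappa<0$. On $\Gamma$ the function $g$ is real and has no zero, hence it is negative. By \eqref{eq:polar} we have $d\Theta=g\,d\theta$ along $\Gamma$. Since $\Gamma$ has an end on the positive axis, $\theta$ is monotone or unimodal on $\Gamma$, and we can move from $v_0$ along $\Gamma$ with decreasing $\theta$ until we reach the positive axis. On the way $\Theta$ increases. So we stay in $\{\Theta>0\}$ and arrive on an arc of positive height, which can only be $I$. If $I=I_d$, this shows that $v_0\in D$. If $I=I_1$, then $v_0\notin D$ by (ii).
\end{proof}

\begin{remark}
For $s=0$ the polynomial $q$ has no real root. Theorem \ref{thm:main} and \eqref{eq:sym} then say that $R_{\alpha,\beta}(n)$ with $\beta\ne0$ is a moment sequence exactly when $\alpha\ge1$ and $0<\beta\le\alpha$, or $\alpha\le0$ and $\alpha-1\le\beta<0$. This is the theorem of \cite{MP}. For $t=1$ and $c>0$, the cases $r=0$, $s<0$ and $r>-1$, $s=-1$ are the Fuss-Narayana and free Bessel families of \cite{AH}.
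\end{remark}

We next describe the measures of Theorem \ref{thm:intro}. Clearly $J_{0,0,a}=a\delta_1$. In the other cases we put $A=a(r+1-s)-r$ and, for $s\ne r$,
\begin{equation*}
w^{\pm}=\frac{A\pm\sqrt{A^2+4a(r+1)(r-s)}}{2(r-s)},\qquad X(w)=\frac{w^{r+1}}{(w-a)(w+1)^s}.
\end{equation*}
We define
\begin{equation*}
x_*=\begin{cases}0&\text{if }r>0,\\X(w^-)&\text{if }r=0,\end{cases}\qquad
x^*=\begin{cases}X(w^+)&\text{if }s\ne r,\\[1mm]\dfrac{a^r(r+1)^{r+1}}{r^r(a+1)^{r+1}}&\text{if }s=r.\end{cases}
\end{equation*}
For integers $0\le s<r$, the number $x^*$ is the endpoint found in \cite{GNS}.

\begin{proposition}\label{prop:measure}
Let $a>0$ and let $(r,s)\ne(0,0)$ satisfy \eqref{eq:region1} or \eqref{eq:region2}. If $s=r<a$, then $J_{r,s,a}$ has an atom of mass $a-r$ at $1$. Apart from this atom it is absolutely continuous, and its density is positive and real analytic on $(x_*,x^*)$ and zero elsewhere. As $x\uparrow x^*$, the density is asymptotic to a positive multiple of $(x^*-x)^{\eta}$, where $\eta=1/3$ if equality holds in \eqref{eq:region2}, $\eta=-1/2$ if $s=r=a$, and $\eta=1/2$ otherwise.
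\end{proposition}

\begin{proof}
We first locate the zeros of $dL$ in the coordinate $w$, in which $X=\gamma/\chi$. By \eqref{eq:dLw},
\begin{equation*}
w(w+1)(w-a)\frac{dL}{dw}=(s-r)w^2+Aw+a(r+1).
\end{equation*}
This polynomial is positive at $0$ and at $a$, and it equals $s(a+1)$ at $-1$.
\begin{itemize}
\item If $s<r$, then $w^-<0<a<w^+$. For $r>0$ the heights on the negative axis are negative by \eqref{eq:heights}. For $r=0$ the zero $w^-$ lies on the arc $(-1,0)$, which has height $0$.
\item If $s>r$, then $a<w^+\le w^-$, and $\chi$ decreases between $w^+$ and $w^-$. The zeros coincide exactly when equality holds in \eqref{eq:region2}.
\item If $s=r$, then $I_0$ runs from $a$ through $\infty$ to $-1$. The only zero is $w^+:=a(r+1)/(r-a)\in I_0$, which is $\infty$ if $r=a$.
\end{itemize}
In every case all zeros lie on $\Rh$, the first zero on $I_0$ is $w^+$, and the value of $\chi$ there is $z^*=\gamma/x^*$.

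The cluster set of $\psi|_{\Cp}$ at a point $z>0$ is connected and lies in the discrete set $\{L=\log z\}$. So $\psi$ extends continuously to $(0,\infty)$, with values in the sphere. Where its value is not a zero of $dL$, it is a local inverse of $\chi$. Consequently, at a boundary point $z>0$ of the open set $U=\{z>0:\psi(z)\in\Cp\}$, the value $\psi(z)$ is a zero of $dL$ on an arc of height $0$.

As $z$ increases from $0$ to $z^*$, the point $\psi(z)$ runs along $I_0$ to the first zero. If that zero has order $\nu-1$, then in a real local coordinate centred at it, $\psi(z)$ is asymptotic to a nonzero real multiple of $(z^*-z)^{1/\nu}$. Hence $U$ contains the points just to the right of $z^*$. If $r>0$, the list above shows that $U$ has no boundary point beyond $z^*$, so $U=(z^*,\infty)$. If $r=0$, then $\chi$ has a simple pole at $u_d=-1$, so $\psi(z)$ is real for large $z$, and $U=(z^*,\gamma/x_*)$.

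The Stieltjes transform of $J_{r,s,a}$ is $w(x)/x$ with $w(x)=a(1+\psi(\gamma/x))$. There is no mass at the origin, as $u_d=-1$. On the part of $(0,\infty)$ where $w(x-i0)$ is finite, Stieltjes inversion gives the density $\im w(x-i0)/(\pi x)$. It has the stated properties, with $\eta=1/\nu$ if $w^+$ is finite. The value $\infty$ is attained only if $s=r\le a$, and then at $x=1$, because $X(w)=1+(a-r)/w+O(w^{-2})$. For $r<a$ we get $w(x)\sim(a-r)/(x-1)$, which gives the atom. For $r=a$ the function $w(x)$ is asymptotic to a multiple of $(x-1)^{-1/2}$, so there is no atom and $\eta=-1/2$.
\end{proof}

We now turn to the postponed proofs, with $\chi$ as in \eqref{eq:general}. We use the following known fact \cite[Corollary 1]{LP}.
\begin{enumerate}
\item[(P)] Let $\delta>0$. If $F$ is analytic on $\mathbb C\setminus[\delta,\infty)$, with $F(0)=1$, $F\ge0$ on $(-\infty,\delta)$ and $\im F\ge0$ on $\Cp$, then its Taylor coefficients are the moments of a probability measure on $[0,1/\delta]$.
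\end{enumerate}
The necessity of our conditions rests on the next lemma.

\begin{lemma}\label{lem:rigid}
If $\psi$ has an analytic continuation to $\Cp$, then $\psi(\Cp)\subset\Cp$ and
\begin{equation}\label{eq:Lpsi}
L(\psi(z))=\log z,\qquad z\in\Cp.
\end{equation}
\end{lemma}

\begin{proof}
Write $L'=Q/P$ with coprime real polynomials $P$ and $Q$. The identity
\[z\psi'(z)\,Q(\psi(z))=P(\psi(z))\]
holds near $0$, hence on $\Cp$. Since $P$ and $Q$ have no common zero, $Q(\psi(z))\ne0$ on $\Cp$. For fixed $\theta\in(0,\pi)$, both $y(\tau)=\psi(e^{\tau+i\theta})$ and its complex conjugate therefore solve $y'=P(y)/Q(y)$ for $\tau\in\R$. By uniqueness, if $y(\tau)$ is real for one $\tau$, then it is real for all $\tau$. This is impossible, because $\psi(z)\sim z$ as $z\to0$. So $\psi$ takes no real value on $\Cp$ and maps $\Cp$ into itself. The identity \eqref{eq:Lpsi} holds near $0$ and thus on all of $\Cp$.
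\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:criterion}]
\emph{Necessity.} Let $\mu$ be a measure with the given moments. They grow at most exponentially, so $\mu$ has compact support and is unique. The function $M(z)=\int(1-xz)^{-1}d\mu(x)$ satisfies $\im(zM(z))>0$ on $\Cp$. Hence
\begin{equation*}
\Lambda(z)=\frac1t\bigl(\log(zM(z))-\log z\bigr)
\end{equation*}
is analytic on $\Cp$, and it equals $\log(1+\psi)$ near $0$. So $e^\Lambda-1$ continues $\psi$ to $\Cp$. By Lemma \ref{lem:rigid} we have $\Lambda=\log(1+\psi)$ throughout $\Cp$, and
\begin{equation}\label{eq:squeeze}
0<t\arg(1+\psi(z))<\pi-\arg z,\qquad z\in\Cp.
\end{equation}
In particular, $\im\Lambda$ tends to $0$ on the negative axis. By the reflection principle, $\Lambda$ continues across $(-\infty,0)$ with real values. So $\psi$ is analytic, real and greater than $-1$ there.

By \eqref{eq:Lpsi} and (L1), $\psi$ omits the poles of $dL$ on $(-\infty,0)$. It therefore maps this half-line into $I_d$. By \eqref{eq:Lpsi} again the map is injective, and it is onto because $\re L(\psi(z))\to\infty$ as $z\to-\infty$. Since $\psi>-1$, this proves (i).

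The set $\psi(\Cp)$ is open and connected, it is contained in $\{\Theta>0\}$, and it accumulates at $I_d$. Suppose that $z_n\in\Cp$ and $\psi(z_n)\to u$, where $u$ is not a pole and $\Theta(u)>0$. Then $\log z_n\to L(u)$. So $z_n$ converges to a point $z\in\Cp\cup(-\infty,0)$, and $u=\psi(z)\in\psi(\Cp)\cup I_d$. It follows that $\psi(\Cp)$ is relatively closed in $\{u\in\Cp:\Theta(u)>0\}$, hence equal to $D$, and that (ii) holds. Now (iii) follows from \eqref{eq:squeeze}.

\emph{Sufficiency.} By (ii) we have $\Theta=0$ at every boundary point of $D$ that is neither a pole nor a point of $I_d$. The maximum principle gives $0<\Theta<\pi$ in $D$. Together with (L1), this shows that $L$ is a proper holomorphic map from $D$ to the strip $\{0<\im\zeta<\pi\}$. It is therefore onto and has a finite degree.

By (L2), $dL$ has no zero on $I_d$. So $L$ maps $I_d$ bijectively onto $\R+i\pi$. Fix $u\in I_d$. If $\xi_n\in D$ and $L(\xi_n)\to L(u)$, then every accumulation point of $(\xi_n)$ is a point of $\overline D$, not a pole, at which $\Theta=\pi$. It thus lies on $I_d$ and equals $u$. Since $L$ is univalent near $u$, the degree is one.

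Hence $\chi=e^L$ maps $D$ conformally onto $\Cp$, and its inverse continues across $(-\infty,0)$ with values in $I_d$. For small negative $z$ this inverse agrees with $\psi$. By reflection we obtain a continuation of $\psi$ to $\mathbb C\setminus[\delta,\infty)$ for some $\delta>0$. By (i) and (iii), the function $F=(1+\psi)^t$ satisfies the hypotheses of (P), so the measure exists. Its mass at the origin is $\lim_{z\to-\infty}F(z)=(1+u_d)^t$.

Finally, the cluster set of $\psi(z)$ as $z\to\infty$ in $\Cp$ is connected and consists of poles, so it is $\{u_d\}$. If $\psi(z_n)$ tends to a pole, then $|\log|z_n||\to\infty$, so that pole is $0$ or $u_d$. Every other point of $\overline D\cap\Rh$ lies on an arc of nonnegative height, and (ii) gives the last statement.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:heights}]
(a) Condition (ii) is vacuous. On the boundary of any other component of $\{\Theta>0\}$ we would have $\Theta=0$ except at poles, which contradicts the maximum principle.

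(b) By (L1), all points of $\Cp$ near $u_d$ belong to $D$. So $\overline D$ meets $I_{d-1}$.

(c) If $dL$ has no zero on $I_0$, then $L$ has a positive derivative along $I_0$, and $\Theta>0$ just above $I_0$ by the Cauchy-Riemann equations. By (L1) we also have $\Theta>0$ in $\Cp$ near $0$ and near $u_1$. Hence $\overline D$ meets $I_1$, and (ii) fails.

Conversely, suppose that (ii) fails. Then a simple arc in $D$ joins a point of $I_d$ to a point of some $I_j$ with $1\le j\le l$. It divides $\Cp$ into two Jordan domains. On the one adjacent to $I_0$, the boundary values of $\Theta$ are nonnegative except possibly at poles. So $\Theta>0$ in this domain, and by (L2) there is no zero of $dL$ on $I_0$.
\end{proof}

\section{Applications to free probability and random matrices}\label{sec:rmt}

In this section $a>0$, and for an admissible triple we write $\mu_{r,s,a}=a^{-1}J_{r,s,a}$. We refer to \cite{BV,NS} for the background in free probability.

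\subsection{Free infinite divisibility}

Let $\mu\ne\delta_0$ be a probability measure on $[0,\infty)$ and put $\psi_\mu(z)=\int xz(1-xz)^{-1}d\mu(x)$. Its $S$-transform is $S_\mu(u)=(1+u)\psi_\mu^{-1}(u)/u$, for small negative $u$. It determines $\mu$, and $S_{\mu\boxtimes\nu}=S_\mu S_\nu$. By Lemma \ref{lem:gf} and \eqref{eq:scale}, the $S$-transform of $\mu_{r,s,a}$ is
\begin{equation}\label{eq:S}
S_{r,s,a}(u)=\frac{(1+a+au)^s}{(a+au)^r}.
\end{equation}
Conversely, let $r,s$ be real and suppose that $S_\mu=S_{r,s,a}$. Then $\psi_\mu(z)=\psi(\gamma z)$ for small negative $z$. Differentiating and letting $z\uparrow0$, we see by monotone convergence that $\mu$ has the moments $a^{-1}J_{r,s,a}(n)$. Thus \emph{the function \eqref{eq:S} is an $S$-transform if and only if $(r,s,a)$ is admissible}.

For compactly supported $\mu$, the series $C(z)=\sum_{n\ge1}k_nz^n$ of free cumulants is the inverse of $uS_\mu(u)$. The measure $\mu$ is $\boxplus$-infinitely divisible if and only if $(k_{n+2})_{n\ge0}$ is a moment sequence, where the zero measure is allowed. For both facts see \cite[Lectures 13 and 18]{NS}.

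\begin{theorem}\label{thm:ID}
Let $a>0$ and let $(r,s,a)$ be admissible.
\begin{enumerate}[\upshape(a)]
\item $\mu_{r,s,a}$ is $\boxtimes$-infinitely divisible if and only if $s\le r$.
\item For $r>0$, the measure $\mu_{r,s,a}$ is $\boxplus$-infinitely divisible if and only if $(r-1,s,a)$ is admissible. For $r=0$ it is so if and only if $s\le-1$ or $s=0$.
\end{enumerate}
\end{theorem}

\begin{proof}
(a) This also follows from \cite{BV}. Here it is immediate, since an $n$-th root exists if and only if $(r/n,s/n,a)$ is admissible. For $s\le r$ this holds for all $n$, while for $s>r$ it requires $r/n>a$.

(b) After a dilation of the measure, $C$ is the function $\psi$ of Lemma \ref{lem:gf} for the triple $(r-1,s,a)$. If this triple is admissible, then $(1,k_1,k_2,\dots)$ is a moment sequence, and hence so is $(k_{n+2})_{n\ge0}$.

Conversely, let $k_{n+2}=\int x^n\,d\tau(x)$ for a positive measure $\tau$, which necessarily has compact support. Then $C$ continues to $\Cp$, and by Lemma \ref{lem:rigid} it maps $\Cp$ into itself. As $C$ is real analytic at $0$ and $C(0)=0$, the Nevanlinna representation of $-C(1/z)$ gives
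\[C(z)=\int\frac{z}{1-xz}\,d\sigma(x)\]
with a compactly supported positive measure $\sigma$. Comparing moments we find $x\,d\sigma(x)=d\tau(x)$, so $\sigma$ is supported in $[0,\infty)$. Thus $C$ is analytic on $\mathbb C\setminus[\delta,\infty)$ for some $\delta>0$, and by \eqref{eq:Lpsi} it omits the poles of $dL$ on $(-\infty,0)$. If $r\ne0$, then $-1$ is such a pole. Hence $1+C$ satisfies the hypotheses of (P), and $(r-1,s,a)$ is admissible by Theorem \ref{thm:main}.

If $r=0$ and $s<0$, then $cC(z/c)$ is the inverse of $u(1+u)^s$. This is the function $\psi$ for the triple $(-s-1,0,1)$, for which $-1$ is again a pole. The same argument gives the condition $-s-1\ge0$. Finally, $\mu_{0,0,a}=\delta_1$.
\end{proof}

\subsection{Ginibre factors of products of truncated unitary matrices}

Let $T_1,\dots,T_s$ be the upper left $n\times n$ blocks of independent Haar distributed unitary matrices of size $2n$. Let $G_1,\dots,G_k$ be independent $n\times n$ matrices with independent standard complex Gaussian entries. For an $n\times n$ matrix $Y$ we write $\nu(Y)$ for the empirical distribution of its squared singular values.

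We use the following standard consequence of asymptotic freeness \cite[Section 5.4]{AGZ}. Let $Y_n$ and $Z_n$ be independent and almost surely bounded in norm, and let the law of $Y_n$ be invariant under left and right multiplication by unitary matrices. If $\nu(Y_n)\to\mu_1$ and $\nu(Z_n)\to\mu_2$ weakly almost surely, then $\nu(Y_nZ_n)\to\mu_1\boxtimes\mu_2$ weakly almost surely. As in \cite[Section 3]{GNS}, it follows that
\begin{equation*}
\nu(n^{-k/2}G_k\cdots G_1)\to FC_k,\qquad\nu(T_s\cdots T_1)\to R_{1,\frac12}^{\boxtimes s},
\end{equation*}
where $R_{1,\frac12}$ is the arcsine law on $(0,1)$. The two limits have the $S$-transforms $(1+u)^{-k}$ and $(2+u)^s(1+u)^{-s}$, so they are $J_{k,0,1}$ and $J_{s,s,1}$. The region \eqref{eq:region2} tells us when the first is a factor of the second.

\begin{theorem}\label{thm:rmt}
Let $s$ and $k$ be positive integers. There exist deterministic $n\times n$ matrices $A_n$ with $\sup_n\|A_n\|<\infty$ such that
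\[\nu(n^{-k/2}G_k\cdots G_1A_n)\qquad\text{and}\qquad\nu(T_s\cdots T_1)\]
have the same almost sure weak limit if and only if
\begin{equation}\label{eq:threshold}
s\ge\left(1+\sqrt{2k}\right)^2.
\end{equation}
In this case a bounded sequence $(A_n)$ has this property if and only if $\nu(A_n)\to J_{s-k,s,1}$ weakly.
\end{theorem}

\begin{proof}
Let $(A_n)$ be bounded. Then the sequence $\nu(A_n)$ is relatively compact. Along a subsequence on which it tends to $\mu$, the first of the two distributions tends almost surely to $FC_k\boxtimes\mu$. This limit equals $J_{s,s,1}$ if and only if $\mu\ne\delta_0$ and
\[S_\mu(u)=\frac{(2+u)^s}{(1+u)^{s-k}},\]
that is, if and only if $(s-k,s,1)$ is admissible and $\mu=J_{s-k,s,1}$. By \eqref{eq:region2}, admissibility means $s-k+1\ge(\sqrt2+\sqrt k)^2$, which is \eqref{eq:threshold}. When it holds, one may take diagonal matrices $A_n$ whose entries are the square roots of the quantiles of $J_{s-k,s,1}$.
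\end{proof}

\begin{remark}
One Ginibre factor can be split off from six truncated unitary matrices, but not from five. Two can be split off from nine, and then equality holds in \eqref{eq:threshold}. By Proposition \ref{prop:measure}, the remaining factor $J_{7,9,1}$ is supported on $[0,2^8/3^9]$ and its density vanishes like a cube root at the right endpoint. For real $s>0$, Theorem \ref{thm:ID} shows that $R_{1,\frac12}^{\boxtimes s}$ is $\boxplus$-infinitely divisible if and only if $s\ge3+2\sqrt2$.
\end{remark}

\begin{remark}
Theorem \ref{thm:criterion} applies to the same factorization problem for rectangular matrices with different aspect ratios, since the limiting $S$-transforms are again products of powers of real linear factors. When the heights change sign several times, condition (ii) is still necessary and sufficient together with (i), but we have not reduced it to inequalities in the parameters.
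\end{remark}

\end{document}
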